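# VACUUM AND UNIVERSALITY OF THE $SO(5)\times U(1)$ MODEL IN GENERAL WARPED SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $SO(5)\times U(1)$ gauge-Higgs unification the Englert-Brout-Higgs (EBH) boson is the fluctuation of an Aharonov-Bohm phase $\theta_H$. Its one-loop potential is analyzed for an arbitrary warp function and an arbitrary set of dark fermions in the spinor representation. If the top quark is heavier than $W$, the potential is strictly convex in $\cos\theta_H$, so that the vacuum is unique. It preserves $H$ parity if and only if there are no dark fermions. At given $\theta_H$ dark fermions raise $m_H$ by at most 3.8%, which proves the universality found numerically in the Randall-Sundrum space. Two-sided bounds on the EBH couplings, including the self-couplings, hold for every warp function. The observed masses require $\theta_H>0.04$.

## 1 Introduction

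The EBH boson has been found at 125 GeV, with couplings close to those in the standard model (SM). If it is a part of a five-dimensional gauge field, its potential is calculable. One then needs to know which predictions follow from the gauge principle, and which depend on the chosen geometry and extra matter.

In the minimal $SO(5)\times U(1)$ model in the Randall-Sundrum (RS) space, the electroweak (EW) symmetry was found to break at $\theta_H=\frac12\pi$, where $H$ parity makes the EBH boson stable [1,2,3]. Funatsu et al. obtained an unstable boson with small $\theta_H$ by adding dark fermions in the spinor representation (the A model) [4,5]. They observed that the Kaluza-Klein (KK) scale $m_{\rm KK}$ and the self-couplings are nearly independent of the dark sector once $\theta_H$ and $m_H$ are fixed. The self-couplings show the same universality in the GUT inspired B model, and an approximate explanation has been given [6]. These results rest on numerical integration in the RS metric at selected parameters. For a general metric Falkowski derived the one-loop formula and studied it with an interpolating approximation [7].

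We derive inequalities for the full one-loop potential, valid for every warp function. They determine the global vacuum structure and prove the universality with an explicit error. They also show that the self-couplings are insensitive to the geometry itself, and that no geometry brings the A model arbitrarily close to SM.

## 2 $SO(5)\times U(1)$ Gauge-Higgs Unification in General Warped Space

Take the metric $ds^2=e^{-2\sigma(y)}dx^\mu dx_\mu+dy^2$ on $0\le y\le L$, where $\sigma$ is any continuous, piecewise smooth function. The conformal coordinate, $dz=e^\sigma dy$, runs over $0\le z\le\ell$, and $m_{\rm KK}=\pi/\ell$.

The fields and boundary conditions are those of Refs. [1,5], with Planck-brane masses taken large as is done there. Quarks and leptons are in the vector representation, with kink masses $c\,d\sigma/dy$. Dark fermions are spinors with opposite parities at the two branes. Their number, which may be zero, and their mass profiles are arbitrary. The EBH field enters through $\theta_H+H/f_H$. We write

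$$x=\cos\theta_H,\qquad s=\sin^2\theta_H,\qquad v=f_H\sin\theta_H,\qquad 0\le\theta_H\le\pi .$$

In the gauge with $\langle A_y\rangle=0$ each mode function, suitably rescaled, obeys $-(wF')'=m^2wF$ with $w=e^{-2\varphi(z)}$. Here $\varphi=\frac12\sigma$ for gauge fields, $\varphi=c\sigma$ for quarks and leptons, and $\varphi$ is arbitrary for dark fermions. At $m^2=-p^2$ this reads

$$F'=pG/w,\qquad G'=pwF . \tag{1}$$

Let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the transfer matrix of (1) from $0$ to $\ell$. It has unit determinant. Define

$$S(p)=BC=a^2p^2+O(p^4),\qquad a^2=\int_0^\ell w\,dz\int_0^\ell \frac{dz}{w}\ \ge\ \ell^2 . \tag{2}$$

At each brane a subspace of a multiplet is Neumann and its complement is Dirichlet. The problem splits into two-dimensional blocks in which the two Neumann directions make an angle $\chi$. The boundary conditions give $AD\sin^2\chi+BC\cos^2\chi=0$, so the masses in a tower solve

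$$S(im)+\sin^2\chi=0 . \tag{3}$$

The angles are fixed by group theory and do not depend on $\sigma$. They can be read from Refs. [3,4]:

| tower $j$ | $N_j$ | $\sin^2\chi_j$ |
|---|---|---|
| $W$ | $-6$ | $s/2$ |
| $Z$ | $-3$ | $s/(2\cos^2\theta_W)$ |
| top | $12$ | $s/[2(1+r_t)]$ |
| other quarks (leptons) | $12\ (4)$ | $\eta_j s$, with $\eta_j\le\frac12$ |
| dark multiplet | $8$ | $(1+x)/2$ |

For every SM tower we write $\sin^2\chi_j=\eta_js$. The brane mass ratio is $r_t\simeq m_b^2/m_t^2$. We assume throughout that $r_t\le10^{-3}$ and $\cos^2\theta_W\ge0.76$.

The one-loop potential is [7]

$$V=-\sum_j\frac{N_j}{16\pi^2}\int_0^\infty dp\,p^3\ln\Big(1+\frac{\sin^2\chi_j}{S_j(p)}\Big). \tag{4}$$

Each massive vector is counted with its three physical polarizations. In the RS space (4) is the $\xi=0$ expression of Ref. [4], the choice adopted in Ref. [6]. The numerical values in Refs. [1–5] use the $\xi=1$ expression, whose gauge part is somewhat different.

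## 3 Inequalities for KK Towers

Four properties of a single tower replace the Bessel functions of the RS space. Let $m(\chi)$ be the lowest root of (3) for $0<\chi<\frac12\pi$.

**(i)** For $\varphi=c\sigma$, every Taylor coefficient of $S(p)$ is non-negative and non-decreasing in $|c|$. For any $\varphi$, $S\ge\sinh^2p\ell$. If $\varphi$ is monotonic, $S\le a^2p^2\cosh^2p\ell$.

**(ii)** Write $S=\sinh^2\gamma(p)$. Then $\gamma(p)/p$ is non-increasing, and

$$a^2p^2\le S(p)\le\sinh^2ap . \tag{5}$$

**(iii)** The lowest mass satisfies

$$\sin\chi\le am\le\chi,\qquad 1\le\frac{d\ln m}{d\ln\sin\chi}\le\frac{\tan\chi}{\chi}. \tag{6}$$

**(iv)** For $\varphi=c\sigma$, $m(\chi)$ is non-increasing in $|c|$.

Property (ii) reflects the Herglotz property of the quasi-momentum in Hill's equation [8]. Monodromy matrices have also been used for Wilson line potentials in Ref. [9]. We give direct proofs.

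First, iteration of (1) gives

$$B,\,C=\sum_{n\ \rm odd}p^n\int_{0<z_1<\dots<z_n<\ell}e^{\pm2\Phi},\qquad \Phi=\varphi(z_1)-\varphi(z_2)+\dots+\varphi(z_n).$$

Symmetrizing the product, one finds $S=\sum p^{n+n'}\iint\cosh2(\Phi-\Phi')$. Each term grows with $|c|$ and is smallest at $\varphi=0$, where $S=\sinh^2p\ell$. If $\varphi$ is monotonic, all but one end factor of $e^{\pm2\Phi}$ can be grouped in neighboring pairs whose product is at most 1. Hence $B\le p\cosh p\ell\int w^{-1}$ and $C\le p\cosh p\ell\int w$. This proves (i), and also the convergence of (4).

Secondly, extend $w$ to an even function of period $2\ell$. The monodromy matrix of (1) has positive entries and trace $2(AD+BC)=2\cosh2\gamma$. There is therefore a solution with multiplier $e^{2\gamma}$ and $F,G>0$, and another with multiplier $e^{-2\gamma}$ and $\tilde F>0>\tilde G$. The functions $\nu=G/(wF)$ and $\tilde\nu=-\tilde G/(w\tilde F)$ are positive and periodic. Integrating the logarithmic derivatives of $F,G,\tilde F,\tilde G$ over a period gives

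$$\oint\nu=\oint\nu^{-1}=\oint\tilde\nu=\oint\tilde\nu^{-1}=2\gamma/p .$$

Eq. (1) also implies $(\tilde F\partial_pG-\tilde G\partial_pF)'=w\tilde FF-\tilde GG/w$. Integrate this over a period and divide by the constant Wronskian $w\tilde FF(\nu+\tilde\nu)$. The result is

$$2\frac{d\gamma}{dp}=\oint\frac{1+\nu\tilde\nu}{\nu+\tilde\nu}\le\frac14\oint\Big(\frac1\nu+\frac1{\tilde\nu}+\nu+\tilde\nu\Big)=\frac{2\gamma}{p}.$$

Thus $\gamma/p$ is non-increasing from its initial value $a$, which gives the upper bound in (5). The lower bound follows from the positivity of the Taylor coefficients.

Thirdly, (3) says that the trace of the monodromy is $2\cos2\chi$. Hence

$$m(\chi)^2=\min\frac{\oint w|F'|^2}{\oint w|F|^2},\qquad F(z+2\ell)=e^{2i\chi}F(z). \tag{7}$$

The eigenvalue is simple, and so is smooth in $\chi$. The minimizer has no zero, since otherwise it would be proportional to a real solution and $e^{2i\chi}$ would be real. Its phase advances by exactly $2\chi$, since a larger advance could be scaled down to lower (7). Multiplying the phase by $\lambda>1$ gives $m(\lambda\chi)\le\lambda m(\chi)$. Thus $m/\chi$ is non-increasing.

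The functions $B/p$ and $C/p$ are entire of order $\frac12$ in $p^2$. Their zeros are at $p^2=-M_k^2$, where $M_k^2$ are the positive Dirichlet and Neumann eigenvalues. So (3) becomes

$$\sin^2\chi=a^2m^2\prod_k(1-m^2/M_k^2).$$

The root $m(\chi)$ starts from 0 and cannot reach any $M_k$. It increases with $\chi$, again by rescaling the phase. Hence $m/\sin\chi$ is non-decreasing. Both ratios tend to $1/a$ as $\chi\to0$, and (6) follows.

Finally, (7) is equivalent to $1/m=\|e^{-c\sigma}\partial_z^{-1}e^{c\sigma}\|$, with $\partial_z$ anti-Hermitian on the twisted circle. This norm is even in $c$ and is unchanged by imaginary shifts of $c$. By Hadamard's three-lines theorem its logarithm is convex in $c$. It is therefore non-decreasing in $|c|$, which is (iv).

## 4 Dynamical EW Symmetry Breaking and $H$ Parity

Suppose that $m_t>m_W$ at some value of $\theta_H$. *Then, for every warp function and every dark sector, $V$ is strictly convex in $x=\cos\theta_H$. It has exactly one local minimum in $0\le\theta_H\le\pi$. Without dark fermions the minimum is at $\theta_H=\frac12\pi$. With dark fermions it lies in $0\le\theta_H<\frac12\pi$, and the EW symmetry is broken if and only if*

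$$\sum_{\rm SM}4N_j\eta_j\int_0^\infty\frac{p^3dp}{S_j}>\sum_{\rm dark}N_j\int_0^\infty\frac{p^3dp}{1+S_j}. \tag{8}$$

For the proof, introduce

$$T_n=\sum_{\rm SM}\frac{N_j}{16\pi^2}\int_0^\infty\frac{\eta_j^n\,p^3dp}{(S_j+\eta_js)^n},\qquad U_n=\sum_{\rm dark}\frac{N_j}{16\pi^2}\int_0^\infty\frac{p^3dp}{(\cosh2\gamma_j+x)^n}.$$

Primes on $V$ denote $d/dx$. From (4),

$$\begin{aligned}V'&=2xT_1-U_1, & V'''&=12xT_2+16x^3T_3-2U_3,\\ V''&=2T_1+4x^2T_2+U_2,\quad & V''''&=12T_2+96x^2T_3+96x^4T_4+6U_4 .\end{aligned} \tag{9}$$

If $|c_t|\ge\frac12$, then (iii), (iv) and $\chi_t\le\chi_W$ would give $m_t\le m_W$. Hence $|c_t|<\frac12$. By (i), $S_t\le S_g$, where $S_g$ is the function common to $W$ and $Z$. Drop the positive contributions of the lighter fermions and use $\eta_W,\eta_Z\ge\eta_t$. Then

$$16\pi^2T_n\ge\eta_t^n\int_0^\infty dp\,p^3\left[\frac{12}{(S_t+\eta_ts)^n}-\frac{K_n}{(S_g+\eta_ts)^n}\right], \tag{10}$$

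where $K_n=(1+r_t)^n(6+3\cos^{-2n}\theta_W)$. Since $K_1<10$ and $K_2<\frac{45}{4}$, both $T_1$ and $T_2$ are positive. Therefore $V''>0$.

At $x=0$ one has $V'=-U_1$, which vanishes without dark fermions and is negative otherwise. The minimum lies at $x<1$ exactly when $V'(1)>0$, and this is (8). The proof is complete.

It was shown in Refs. [1,3] that, with all bulk fermions in the vector representation, the vacuum $\theta_H=\frac12\pi$ has a parity under which the EBH boson is odd and the other SM particles are even. That argument uses only a large gauge transformation and the reflection of $y$. Its dynamical premise is now established for every geometry.

Strict convexity also excludes metastable vacua and first-order jumps of $\theta_H$ as parameters are varied. Only $S_t\le S_g$ was needed, and this holds in flat space too. With the potential (4), warping is needed to make the top quark heavy, but not to break the symmetry.

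## 5 EBH Boson Mass and the Universality

At a minimum with $\theta_H\ne0$ one has $m_H^2v^2=s^2V''$. Define the part due to the SM towers by $m_0^2v^2=s^2(2T_1+4x^2T_2)$. *For any number of dark fermions with any mass profiles,*

$$m_0^2\le m_H^2\le(1+\epsilon)\,m_0^2,\qquad \epsilon=\frac13-\frac{4\ln2}{9\zeta(3)}=0.0770\ldots \tag{11}$$

The dark sector cancels the entire slope of the SM towers at the minimum, yet it raises $m_H$ by at most 3.8%.

The lower bound is $U_2\ge0$. For the upper bound take one dark tower, put $u=(\cosh2\gamma+x)^{-1}$, and use $\gamma$ as the integration variable. Integration by parts gives

$$\int p^3u^n\,dp=\frac n4\int\Big(\frac p\gamma\Big)^4u^{n-1}\,d\Omega,\qquad d\Omega=-\gamma^4\frac{\partial u}{\partial\gamma}\,d\gamma\ \ge0 .$$

By (ii), $(p/\gamma)^4$ is non-decreasing in $\gamma$, while $u$ is decreasing. By Chebyshev's integral inequality, the ratio of the $n=2$ integral to the $n=1$ integral is therefore largest when $p/\gamma$ is constant. This is the case of vanishing bulk mass.

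For $0\le x\le1$, $xu^2$ increases with $x$ and $u$ decreases. Evaluating both at $x=1$, we obtain

$$\frac{x\int p^3u^2dp}{\int p^3u\,dp}\le\frac{\int q^3\,{\rm sech}^4q\,dq}{2\int q^3\,{\rm sech}^2q\,dq}=\frac{\frac34\zeta(3)-\ln2}{\frac94\zeta(3)}=\epsilon .$$

Here $6\,{\rm sech}^4q=4\,{\rm sech}^2q-({\rm sech}^2q)''$ has been used. Summing over towers gives $xU_2\le\epsilon U_1$, in which the constant cannot be lowered. With dark fermions present, the minimum has $x>0$ and $U_1=2xT_1$. Hence

$$U_2\le2\epsilon T_1, \tag{12}$$

and (11) follows.

In the RS space, with the gauge couplings and the other SM masses as inputs, both $m_0$ and $m_{\rm KK}$ are determined by $\theta_H$ and the warp factor. Every dark sector must then lie in the band $m_H/1.038<m_0\le m_H$, whose definition does not involve dark fermions. This is the universality of the $m_{\rm KK}$–$\theta_H$ relation observed in Refs. [4,5].

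## 6 Low-Energy Interactions

The linear coupling of $H$ to an SM particle, relative to its SM value, is $\kappa_j=v\,\partial\ln m_j/\partial H$. The relation $\kappa_j\simeq\cos\theta_H$ is known as an approximation for a large RS warp factor [1,10]. Since $\sin\chi_j\propto\sin\theta_H$, Eq. (6) gives, for every geometry,

$$\cos\theta_H\le\kappa_j\le\cos\theta_H\,\frac{\tan\chi_j}{\chi_j}. \tag{13}$$

The self-couplings $\lambda_nH^n$ are defined by the Taylor expansion of $V$, as in Refs. [4–6]. We normalize them to the tree-level SM values, $\kappa_3=2v\lambda_3/m_H^2$ and $\kappa_4=8v^2\lambda_4/m_H^2$. *For $0<\theta_H\le0.2$, for every warp function and every dark sector,*

$$\begin{aligned}\kappa_3&=x-x^3\delta_3+R_3, & -s/x&<R_3<(1-x)/20,\\ \kappa_4&=x^2-\tfrac43s-6x^2(x^2-s)\delta_3+2x^4\delta_4+R_4,\quad & -6s&<R_4<0.15\,s,\end{aligned} \tag{14}$$

*where, with $b_j=\eta_js$,*

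$$\delta_n=\sum_{\rm SM}\frac{N_jm_j^4\,(1-e_{nj})}{12\pi^2m_H^2v^2},\qquad 0\le e_{3j}\le b_j(1-2\ln b_j),\quad 0\le e_{4j}\le3b_j . \tag{15}$$

The derivation has two steps. First, the chain rule at $V'=0$ gives

$$\kappa_3=x-\frac{sV'''}{3V''},\qquad \kappa_4=x^2-\frac43s-\frac{2xsV'''}{V''}+\frac{s^2V''''}{3V''}. \tag{16}$$

Insert (9), and put $\delta_3=16sT_3/(3V'')$, $\delta_4=16s^2T_4/V''$ and $t=4x^2T_2/V''$. One obtains (14) with

$$R_3=-\frac{st}{x}+\frac{2sU_3}{3V''},\qquad R_4=-\Big(6-\frac s{x^2}\Big)st+\frac{4xsU_3+2s^2U_4}{V''}.$$

Here $0<t<1$. Since $u\le1/(1+x)$, we have $sU_{n+1}\le(1-x)U_n$. By (12), $U_2/V''\le\epsilon/(1+\epsilon)<0.072$. The stated ranges follow.

Secondly, $s^nT_n$ is a sum of terms $NI_n/16\pi^2$. With $Y=S/b$,

$$I_n=\int_0^\infty\frac{p^3dp}{(1+Y)^n}=\frac n4\int_0^\infty\frac{p^4\,dY}{(1+Y)^{n+1}}.$$

Eq. (5) and the elementary inequality $q^{-2}-\sinh^{-2}q\le\frac13$ imply

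$$\frac{\mu^4Y^2}{(1+bY/3)^2}\le p^4\le\mu^4Y^2,\qquad \mu^2=b/a^2 .$$

The upper bound gives $I_3\le\mu^4/4$ and $I_4\le\mu^4/12$. For the lower bound use $1-(1+bY/3)^{-2}\le2bY/(3+bY)$. The relative deficit of $I_4$ is then at most $2b$. Since $Y^3/(1+Y)^4\le1/(Y+4)$, that of $I_3$ is at most

$$\int_0^\infty\frac{2b\,dY}{(Y+4)(1+bY/3)}=\frac{2b\ln[3/(4b)]}{1-4b/3}\le-2b\ln b\qquad(b\le0.05).$$

Lastly, (6) and $(\sin\chi/\chi)^2\ge\cos\chi$ give

$$(1-b)\,m^4\le\mu^4\le m^4 . \tag{17}$$

This proves (15).

For $(m_t,m_W,m_Z,m_H,v)=(172.5,\,80.4,\,91.2,\,125.2,\,246.2)$ GeV, Eqs. (13)–(15) give the following ranges, valid for all geometries and dark sectors.

| $\theta_H$ | $\kappa_W,\ \kappa_f$ | $\kappa_3$ | $\kappa_4$ |
|---|---|---|---|
| 0.05 | 0.9987 – 0.9992 | 0.906 – 0.911 | 0.61 – 0.65 |
| 0.10 | 0.9950 – 0.9967 | 0.895 – 0.912 | 0.56 – 0.67 |
| 0.20 | 0.9800 – 0.9867 | 0.853 – 0.912 | 0.34 – 0.69 |

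The RS fits of Ref. [5], made with slightly different inputs, correspond to $\kappa_3=0.91$ and $\kappa_4=0.63$ at $\theta_H=0.1$.

Up to $O(s\ln s)$, Eq. (14) reads $\kappa_3=1-\delta$ and $\kappa_4=1-4\delta$, where $\delta=0.090$ is the sum (15) with $e_{nj}=0$. Its dominant term, $m_t^4/(\pi^2m_H^2v^2)$, is the top-loop correction already present in SM [11]. Most of the reduction of the self-couplings at small $\theta_H$ is therefore not a signal of the fifth dimension.

The same method bounds the dark contributions in the B model. There the geometry, $\theta_H$, $m_H$ and the SM towers are held fixed. This fixes $V''$ and the fraction $\omega$ of it supplied by dark fermions. Besides spinors, that model has pairs of dark vector multiplets with Dirac mass $m_V$.

By Eqs. (3.4) and (3.7) of Ref. [6], each pair contributes to (4) with $\eta=1$ and $S_V=(\hat B_0-2)/4$. The function $\hat B_0$ is the trace of a product of transfer matrices with non-negative Taylor coefficients, so $S_V(p)\ge S_V(0)=\sinh^2m_VL$. The moments of these towers therefore obey $sT^V_{n+1}\le\tau T^V_n$, where $\tau=s/(s+\sinh^2m_VL)$. Insert this and $sU_{n+1}\le(1-x)U_n$ in (9) and (16). For $x>0$ and $s\le x^2(1-\tau)$ the vector pairs contribute negatively to $\kappa_3$ and $\kappa_4$, and the spinors positively. The total dark contributions satisfy

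$$-2\tau\omega\le\Delta\kappa_3\le\tfrac23(1-x)\,\omega,\qquad -12\tau\omega\le\Delta\kappa_4\le2s\,\omega . \tag{18}$$

These bounds do not depend on the number of dark multiplets or on their kink masses.

## 7 Bounds on $\theta_H$ and the KK Scale

We return to the A model, and ask whether a suitable geometry can make $\theta_H$ arbitrarily small. The observed $m_H$ forbids it. In this section $a=a_t$ and $b=\eta_ts$. Put

$$\Lambda=-\tfrac12\ln b\ \ge\ \ln(\sqrt2/\sin\theta_H),\qquad \rho=a^2/\ell^2,\qquad X=\pi^2m_H^2v^2/m_t^4 .$$

*Let $0<\theta_H\le0.1$ and $m_t\ge2.13\,m_W$. For every warp function and every dark sector,*

$$X>0.69+2.8\,\Lambda . \tag{19}$$

*If $\sigma$ is monotonic, then also*

$$X>0.74\,\rho+2.8\,\Lambda-2.02 . \tag{20}$$

The inputs of Section 6 give $X<10.6$, so that $\Lambda<3.54$ and

$$\theta_H>0.04 . \tag{21}$$

By (6), $m_{\rm KK}\le\pi m_t\sqrt\rho\,e^\Lambda$. With $\rho$ bounded by (20), the right side is largest at $\Lambda=3.54$. Hence $m_{\rm KK}<36$ TeV for every monotonic warp function with $\theta_H\le0.1$. For comparison, the RS scan of Ref. [5] ends at $\theta_H=0.073$ and $m_{\rm KK}=10.5$ TeV.

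The logarithm in (19) is the top-quark running familiar from the gauge-Higgs condition [12]. A related connection between a light EBH boson and light top partners is known in composite models with a few resonances [13]. Here all KK modes are included.

To prove (19), we first eliminate the geometry from (10). Note that $b\le0.005$ and $x^2\ge0.99$. By (6),

$$a_g^2/a^2\ge(m_t/m_W)^2(\sin\chi_W/\chi_W)^2\ge\tfrac92 .$$

Property (i) holds coefficient by coefficient, so $S_g\ge S_t+\frac72a^2p^2$. After this substitution the bracket in (10) is decreasing in $S_t$, because $K_n<12$. We may therefore replace $S_t$ by its upper bound $\sinh^2ap$. This gives $16\pi^2s^nT_n\ge b^nJ_n/a^4$, where

$$J_n=12P_n-K_nQ_n,\quad P_n=\int_0^\infty\frac{q^3dq}{(\sinh^2q+b)^n},\quad Q_n=\int_0^\infty\frac{q^3dq}{(\sinh^2q+\frac72q^2+b)^n}.$$

With $s\ge2b$, $m_H\ge m_0$ and (17), it follows that

$$X\ge\tfrac14(1-b)\,(J_1+x^2J_2). \tag{22}$$

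Secondly, we bound $P_n$ from below, using $\sinh^2q+b\le(q^2+b)\,q^{-2}\sinh^2q$. Since $q^2/(q^2+b)\ge1-\sqrt b/(2q)$,

$$P_1\ge\tfrac32\zeta(3)-\tfrac1{12}\pi^2\sqrt b .$$

Let $h=(q/\sinh q)^4$, which decreases from 1 to 0. The integral of $q^3/(q^2+b)^2$ from $0$ to $q$ is at least $\ln q+\Lambda-\frac12$. Integration by parts then gives

$$P_2\ge\Lambda-\tfrac12-\int_0^\infty h'\ln q\,dq=\Lambda+\tfrac43-\ln2-\zeta(3).$$

The last integral is evaluated with $6\sinh^{-4}q=(\sinh^{-2}q)''-4\sinh^{-2}q$.

Thirdly, we bound $Q_n$ from above, using $\sinh^2q\ge q^2+q^4/3$. One finds

$$Q_1\le\int_0^3\frac{q\,dq}{\frac92+\frac13q^2}+4.02\int_3^\infty q^3e^{-2q}dq<\tfrac32\ln\tfrac53+0.228<1 .$$

In $Q_2$ keep only the largest of $b$, $\frac92q^2$ and $\frac13q^4$ in the denominator. This gives

$$Q_2\le\tfrac4{81}\Big(\Lambda+\ln\tfrac{9\sqrt3}{2}+\tfrac12\Big).$$

Thus $J_1>10.9$ and $J_2>11.4\,\Lambda-8.2$. Inserting these in (22) gives (19).

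For monotonic $\sigma$ we may instead use $S_t\le a^2p^2\cosh^2p\ell$ in $T_1$. With $q=p\ell$, $J_1$ is replaced by

$$\rho\int_0^\infty dq\left[\frac{12q^3}{q^2\cosh^2q+b/\rho}-\frac{10q}{\cosh^2q+\frac72}\right]\ge\rho\left[12\ln2-6\sqrt b-\frac{20\,{\cal G}}{\sqrt{14}}\right]>2.99\,\rho .$$

The first term is treated like $P_1$. In the second we used $\cosh^2q+\frac72\ge\sqrt{14}\cosh q$, and ${\cal G}=0.9159\ldots$ is Catalan's constant. Eq. (22) now gives (20).

## 8 Summary

With quarks and leptons in the vector representation of $SO(5)$, the inequality $m_t>m_W$ makes the vacuum unique for every warp function. The vacuum with $H$ parity is realized precisely when dark spinors are absent. Dark spinors move $\theta_H$ away from $\frac12\pi$, but at given $\theta_H$ they change $m_H$ by at most 3.8%. At small $\theta_H$ the EBH couplings are confined to ranges which depend on neither the dark sector nor the geometry, and the observed masses keep $\theta_H$ above 0.04.

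These statements concern the one-loop potential (4) in a fixed background, without brane kinetic terms or TeV-brane masses. For the B model only (18) is claimed. The numbers in Section 7 depend exponentially on $X$, so higher-order corrections, in particular the running of $m_t$, may shift them considerably.
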